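\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{{\bf R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fsort}{\mathcal F\text{-}\mathsf{sort}}
\newcommand{\runsort}{\mathsf{runsort}}

\begin{document}

\title[Run-Sorting Permutons]{Run-Sorting Permutons: Existence, Fluctuations, and Horizontal Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Defant, and Kravitz proved that sorting the ascending runs of a uniformly random permutation in $S_n$ produces, in the limit, an explicit permuton. We show that the rectangular distance to this permuton has order exactly $n^{-1/2}$, and we identify the limit law of the rescaled distance in terms of an explicit Gaussian field. We also answer two of their questions about the operator that sorts the runs defined by a prefix-closed family $\F$ of permutations. First, a deterministic limiting permuton exists for every $\F$, with no growth hypothesis; under their growth hypothesis, the exact rate is again $n^{-1/2}$ for every nontrivial $\F$. Second, we determine exactly when the limit is horizontally uniform.
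\end{abstract}

\maketitle

\section{Introduction}

A \emph{permuton} is a probability measure on $[0,1]^2$ whose two marginals are uniform. A permutation $\pi=\pi_1\cdots\pi_n\in S_n$ gives rise to the permuton $\gamma_\pi$ that spreads mass $1/n$ evenly over each square $[\frac{i-1}n,\frac in]\times[\frac{\pi_i-1}n,\frac{\pi_i}n]$. We compare permutons using the distance
\[d_\square(\gamma_1,\gamma_2)=\sup_B|\gamma_1(B)-\gamma_2(B)|,\]
where $B$ ranges over axis-parallel rectangles; this distance metrizes weak convergence \cite{Hoppen}. Many models of random permutations are now known to have permuton limits (see the survey \cite{BFW}). This article concerns the limits that appear when a random permutation is cut into pieces and the pieces are sorted.

The basic example is the operator $\runsort$, which cuts a permutation at its descents and arranges the pieces in increasing order of their minima. For instance, $\runsort(62847153)=15283476$. Answering a question of Alexandersson and Nabawanda \cite{AN}, Alon, Defant, and Kravitz \cite{ADK} proved that if $\pi\in S_n$ is uniformly random, then $\gamma_{\runsort(\pi)}$ converges in probability to the \emph{runsort permuton} $\RR$, which is given by
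\[\RR([0,x]\times[0,y])=\min\{y,xe^{y-1}\}.\]
Half of the mass of $\RR$ lies on the curve $x=ye^{1-y}$, and the other half has density $e^{y-1}$ above this curve. Their proof locates the curve to within $O(n^{-1/2}(\log n)^2)$ at each fixed height, but it gives no rate of convergence in $d_\square$.

The same authors proposed the following generalization \cite[Section~6]{ADK}. The \emph{standardization} of a word of distinct real numbers is the permutation with the same relative order. By a \emph{family}, we mean a set $\F$ of permutations that contains $1\in S_1$ and contains the standardization of every nonempty prefix of each of its members. Write $\F_k=\F\cap S_k$, and say that a word \emph{fits} $\F$ if its standardization is in $\F$. The \emph{$\F$-runs} of a word are obtained by repeatedly removing the longest prefix that fits $\F$, and $\Fsort$ arranges the $\F$-runs in increasing order of their minima. The family of increasing permutations gives $\runsort$. We call $\F$ \emph{thin} if there is a $c>1$ such that $|\F_k|<k!/c^k$ for all large $k$. Working with thin families, Alon, Defant, and Kravitz asked about the existence of a limiting permuton and about conditions under which its density, like that of $\RR$, is independent of the horizontal coordinate.

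Our main result establishes existence for all families and finds the exact rate for all thin families. For a function $Z$ and a rectangle $B=[x_1,x_2]\times[y_1,y_2]$, we write
\[Z(B)=Z(x_2,y_2)-Z(x_1,y_2)-Z(x_2,y_1)+Z(x_1,y_1).\]

\begin{theorem}[Main Theorem]\label{thm:main}
For every family $\F$, there is a permuton $\RR_\F$ with the following properties. Choose $\pi\in S_n$ uniformly at random, and let $D_n=d_\square(\gamma_{\Fsort(\pi)},\RR_\F)$.
\begin{enumerate}[(i)]
\item We have $D_n\to0$ in probability.
\item If $\F$ is thin, then there are $C,c>0$ such that $\PP[D_n\geq t/\sqrt n]\leq Ce^{-ct^2}$ for all $n\geq1$ and $t\geq0$.
\item If $\F$ is thin and $\F\neq\{1\}$, then there is a centered Gaussian field $Z$ on $(0,1)^2$ such that
\[\sqrt n\,D_n\longrightarrow\sup_{B\subseteq(0,1)^2}|Z(B)|\]
in distribution and with all moments. The limit is almost surely positive.
\end{enumerate}
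\end{theorem}

In particular, $\E[D_n]$ is asymptotic to a positive constant times $n^{-1/2}$ in the setting of (iii). Part (ii) fails without some growth hypothesis: Example~\ref{ex:slow} gives a family for which $D_n$ is at least of order $1/\log n$. For $\runsort$, the field $Z$ has a closed form.

\begin{theorem}\label{thm:runsort}
For the family of increasing permutations, $Z$ vanishes on $\{x\geq ye^{1-y}\}$. It is continuous on $\{x<ye^{1-y}\}$, where for $y\leq y'$ the covariance of $Z(x,y)$ and $Z(x',y')$ is
\[\min\{x,x'\}\left(e^{y+y'-2}(3-y-y')-e^{y-1}(1+y'-y)\right)-xx'e^{y+y'-2}y(1-y').\]
\end{theorem}

We will see that $\RR_\F$ is always of one of two kinds. Either it is Lebesgue measure, or it consists of a singular part on an increasing curve $x=X(y)$ and an absolutely continuous part above this curve; in the second case, it is determined by one linear integral equation. We say that $\RR_\F$ is \emph{horizontally uniform} if its density above the curve depends only on $y$.

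Call $\F$ \emph{min-first} if each of its members begins with $1$. For such a family, let $c_{i,j}$ be the number of permutations in $\F_{i+j+2}$ that end with $i+2$, and set
\[A(z)=\sum_{k\geq0}|\F_{k+1}|\frac{z^k}{k!},\qquad \Phi(z,v)=\sum_{i,j\geq0}c_{i,j}\frac{z^iv^j}{i!\,j!}.\]

\begin{theorem}\label{thm:uniform}
Let $\F$ be any family such that $\RR_\F$ is not Lebesgue measure. Then $\RR_\F$ is horizontally uniform if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $\F$ is the family of decreasing permutations;
\item $\F$ is min-first and $\Phi(z,v)=A(z+v)A'(v)/A(v)^2$.
\end{enumerate}
In case (a), we have $\RR_\F=\RR$. In case (b), we have $\RR_\F([0,x]\times[0,y])=\min\{y,x/A(1-y)\}$ for $y>0$.
\end{theorem}

The runsort permuton is the case $A(z)=\Phi(z,v)=e^z$. Case (b) yields infinitely many other permutons (Proposition~\ref{prop:examples}). On the other hand, the two families pictured in \cite[Section~6]{ADK}, consisting of the permutations with no double descents and with no valleys, do not have horizontally uniform limits.

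Our approach differs from that of \cite{ADK}, which combines concentration on $S_n$ with an exact recurrence. We view the first entries of the runs as a Markov chain, as is standard for ascending runs (see, e.g., \cite{Mitton}), and we construct regeneration times in the spirit of Athreya--Ney \cite{Athreya} and Nummelin \cite{Nummelin}. The formula for $Z$ is the familiar one from the theory of empirical copulas \cite{Segers}. As in \cite{BSV}, the limit is not differentiable everywhere, so the behavior near the curve needs a separate argument.

Section~\ref{sec:regeneration} constructs $\RR_\F$ and proves part (i) of Theorem~\ref{thm:main}. Section~\ref{sec:concentration} proves part (ii), and Section~\ref{sec:fluctuations} proves part (iii) and Theorem~\ref{thm:runsort}. The proof of Theorem~\ref{thm:uniform} occupies Section~\ref{sec:uniform}. We close with examples and open questions in Section~\ref{sec:examples}.

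\subsection{Notation}
From now on, ``run'' means $\F$-run. For a word $w$, we set $\chi(w)=1$ if $w$ fits $\F$ and $\chi(w)=0$ otherwise. We write $H_n$ and $H$ for the distribution functions of $\gamma_{\Fsort(\pi)}$ and $\RR_\F$. These functions are $1$-Lipschitz in each variable, and $D_n\leq4\|H_n-H\|_\infty$. Constants may depend on $\F$ and may change from line to line.

\section{Regeneration}\label{sec:regeneration}

Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1]$, and take $\pi$ to be the standardization of $U_1\cdots U_n$. Cut the infinite sequence into runs, the last of which may be infinite. Truncating at position $n$ gives the runs of $\pi$. A position $t$ is a \emph{start} if it begins a run. This event depends only on $U_1,\ldots,U_t$, and when it occurs, the subsequent runs depend only on $U_t,U_{t+1},\ldots$. Let $L$ be the length of the first run, and let $\PP_y$ and $\E_y$ refer to the sequence with $U_1=y$.

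A \emph{breaker} is a permutation outside $\F$ all of whose proper prefixes fit $\F$. A \emph{gate} consists of a breaker $\sigma\in S_\ell$ and disjoint nonempty open intervals $I_1<\cdots<I_\ell$ in $(0,1)$. Its \emph{entrance} is $I_{\sigma_1}$, and its \emph{exit} is $I_{\sigma_\ell}$. The gate \emph{fires} at time $r$ if $t=r-\ell+1$ is a start and $U_{t+j-1}\in I_{\sigma_j}$ for all $j\in[\ell]$. In this case, $r$ is the next start after $t$.

The event that the gate fires at time $r$ is the intersection of $\{U_r\in I_{\sigma_\ell}\}$ with an event determined by $U_1,\ldots,U_{r-1}$. Given that it occurs, $U_r$ is therefore uniform on the exit and independent of the earlier entries. Hence, the firing times $r_1<r_2<\cdots$ form a delayed and possibly terminating renewal process, and the \emph{blocks} $\beta_j=U_{r_j}\cdots U_{r_{j+1}-1}$ are independent and identically distributed. Each block is a union of runs. Let $T_j$ be the length of $\beta_j$, and let $T\in\mathbb N\cup\{\infty\}$ be the length of a generic block. We call $\F$ \emph{dense} if $\E[T]<\infty$ for some gate, and \emph{sparse} otherwise.

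\begin{lemma}\label{lem:sparse}
If $\F$ is sparse, then Theorem~\ref{thm:main}(i) holds with $\RR_\F$ equal to Lebesgue measure.
\end{lemma}

\begin{proof}
Let $\kappa_n$ be the number of runs of $\pi$. We first show that $\E[\kappa_n]=o(n)$. If there are no breakers, then $\kappa_n=1$. Otherwise, fix a small $\varepsilon>0$ and choose a gate with entrance $(\varepsilon,1-\varepsilon)$, placing its other intervals inside $(0,\varepsilon)$ and $(1-\varepsilon,1)$. Since $\E[T]=\infty$, the expected number of firings up to time $n+\ell$ is $o(n)$. Each start with value in the entrance causes a firing with a fixed positive conditional probability, so the expected number of such starts in $[n]$ is $o(n)$. Thus, $\E[\kappa_n]\leq2\varepsilon n+o(n)$.

Now fix $y\in[0,1]$ and $k\geq1$, and split $[n]$ into $\lfloor n/k\rfloor$ cells of $k$ consecutive positions and a remainder. The entries in any prefix of $\Fsort(\pi)$ occupy a set $S$ of positions in $\pi$ that is a union of at most $\kappa_n$ intervals. Therefore,
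\[\bigl|\#\{i\in S:\pi_i\leq yn\}-y|S|\bigr|\leq\sum_{\text{cells }Q}\bigl|\#\{i\in Q:\pi_i\leq yn\}-yk\bigr|+2k\kappa_n+k.\]
Each summand has expectation at most $\sqrt k+k/n$. It follows that $\limsup_n\E[\sup_x|H_n(x,y)-xy|]\leq k^{-1/2}$. Since $k$ is arbitrary and $H_n$ is Lipschitz in $y$, the lemma follows.
\end{proof}

For the rest of this section, assume that $\F$ is dense, and fix a gate with $\E[T]<\infty$. The transition density from the value of one start to the value of the next is
\[K(y,z)=\sum_{k\geq1}\int\chi(y,w_2,\ldots,w_k)\bigl(1-\chi(y,w_2,\ldots,w_k,z)\bigr)\,dw_2\cdots dw_k.\]

\begin{lemma}\label{lem:fires}
We have $K(y,z)>0$ for all distinct $y,z\in(0,1)$, and the gate fires almost surely.
\end{lemma}

\begin{proof}
After a firing, the gate almost surely fires again, so the values of the starts can travel from the entrance to the exit and back. These intervals are disjoint. Hence, some breaker ends with an entry larger than its first, and some breaker ends with an entry smaller than its first. These make $K(y,z)$ positive for $y<z$ and for $y>z$, respectively.

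Let $p(y)$ be the $\PP_y$-probability that the gate never fires. After one firing there are almost surely infinitely many, so $p$ almost surely vanishes at the value of the start that follows a firing. This value has a positive density, so $p=0$ almost everywhere.
\end{proof}

For a set $\mathcal W$ of words, let $\nu(\mathcal W)$ be the expected number of runs of a block that lie in $\mathcal W$, divided by $\E[T]$. Let $\rho$ be the density of the first entry under the measure $\nu$. The Markov property at the successive starts shows that $\nu=\int\rho(y)\PP_y[\text{first run}\in\cdot\,]\,dy$. Thus, $\nu$ has density
\begin{equation}\label{eq:nu}
\rho(w_1)\,\chi(w)\int_0^1\bigl(1-\chi(w,z)\bigr)\,dz
\end{equation}
at the word $w=w_1\cdots w_k$. Replacing each start of a block by the next start only exchanges the first entry of the block for the first entry of the next block, which has the same law. Also, the lengths of the runs of a block sum to $T$. These two observations give
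\begin{equation}\label{eq:rho}
\rho(z)=\int_0^1\rho(y)K(y,z)\,dy,\qquad\int_0^1\rho(y)\E_y[L]\,dy=1.
\end{equation}

\begin{lemma}\label{lem:rho}
The density $\rho$ is the unique nonnegative solution of \eqref{eq:rho}. It has a continuous version on $[0,1]$, which satisfies $0<\rho\leq1$ on $(0,1)$. Moreover, $\rho(1)=0$ if and only if appending a new maximum to a member of $\F$ always gives a member of $\F$, and $\rho(1)=1$ if and only if it never does.
\end{lemma}

\begin{proof}
Suppose $\rho'$ is another solution, and choose $c$ so that $f=\rho'-c\rho$ has integral $0$. If $f\neq0$, then $f$ takes both signs, so $|f(z)|<\int|f(y)|K(y,z)\,dy$ almost everywhere. Integrating in $z$ gives a contradiction. So $\rho'=c\rho$, and the normalization forces $c=1$.

Since $\E_y[L]=\sum_k\PP_y[L\geq k]$, the normalization says that $\sum_k\int_{[0,1]^k}\rho(w_1)\chi(w)\,dw=1$. Consequently, the series
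\[\rho(z)=\sum_{k\geq1}\int_{[0,1]^k}\rho(w_1)\chi(w)\bigl(1-\chi(w,z)\bigr)\,dw\]
converges uniformly and is at most $1$. Its terms are continuous in $z$. Positivity follows from Lemma~\ref{lem:fires}, and the last assertion follows by setting $z=1$.
\end{proof}

We can now construct $\RR_\F$. Define a probability measure $M$ on $[0,1]^2$ by
\[M(S)=\int\#\{i:(\min w,w_i)\in S\}\,\nu(dw).\]
We also write $M(m,y)$ for its distribution function. The minima of the runs contribute a measure $s(y)\,dy$ on the diagonal, and the other entries contribute a measure $h(m,y)\,dm\,dy$ on $\{m<y\}$. We obtain $s$ and $h$ by integrating \eqref{eq:nu} over the remaining entries. The runs of length $k$ contribute continuous functions that are at most $k(1-m)^{k-1}$ and $k^2(1-m)^{k-2}$, respectively. So $s$ and $h$ are continuous for $0<m\leq y\leq1$. Also, $s>0$ on $(0,1)$ because $\rho>0$ there and a breaker exists. Therefore, $X(m)=M(m,1)$ is an increasing homeomorphism of $[0,1]$, with continuous derivative
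\[X'(m)=s(m)+\int_m^1h(m,y)\,dy>0\qquad(0<m<1).\]
We define $\RR_\F$ to be the image of $M$ under $(m,y)\mapsto(X(m),y)$, so that $H(X(m),y)=M(m,y)$. Let
\[\mathcal C=\{(x,y)\in(0,1)^2:x=X(y)\},\qquad\mathcal C^+=\{(x,y)\in(0,1)^2:x<X(y)\}.\]
Then $\RR_\F$ consists of the measure $s(y)\,dy$ on $\mathcal C$ and the density $h(m,y)/X'(m)$ at $(X(m),y)\in\mathcal C^+$. In particular, it is not Lebesgue measure.

Let $m_i$ be the minimum of the run of $U_1\cdots U_n$ containing $U_i$, and set
\[M_n(m,y)=\tfrac1n\#\{i\leq n:m_i\leq m,\ U_i\leq y\},\qquad\Delta_n=\|M_n-M\|_\infty.\]

\begin{proposition}\label{prop:dense}
If $\F$ is dense, then $\RR_\F$ is a permuton, $D_n\leq12\Delta_n$, and $\Delta_n\to0$ almost surely.
\end{proposition}

\begin{proof}
For $p=(m,y)$ and a block $\beta$ of length $T$, let $N_p(\beta)$ count the entries of $\beta$ that are at most $y$ and lie in a run with minimum at most $m$. Put $f_p=N_p-M(p)T$, so that $\E[f_p]=0$ and $|f_p|\leq T$. If $J_n$ is the number of complete blocks among the first $n$ positions, then
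\begin{equation}\label{eq:blocks}
\Bigl|n\bigl(M_n(p)-M(p)\bigr)-\sum_{j\leq J_n}f_p(\beta_j)\Bigr|\leq r_1+T_{J_n+1}.
\end{equation}
By Lemma~\ref{lem:fires} and the strong law of large numbers, $J_n/n\to1/\E[T]$ and $M_n(p)\to M(p)$ almost surely. The convergence is uniform because $M$ is a continuous distribution function. Since $M_n(1,y)\to y$, the second marginal of $\RR_\F$ is uniform. The first is uniform by construction.

The runs with minimum at most $m$ fill the first $nM_n(m,1)$ positions of $\Fsort(\pi)$, and the entries $U_i\leq y$ have the $nM_n(1,y)$ smallest ranks. Hence,
\begin{equation}\label{eq:copula}
H_n\bigl(M_n(m,1),M_n(1,y)\bigr)=M_n(m,y).
\end{equation}
As $H_n$ is $1$-Lipschitz in each variable, we get $|H_n(X(m),y)-H(X(m),y)|\leq3\Delta_n$. So $D_n\leq12\Delta_n$.
\end{proof}

Together, Lemma~\ref{lem:sparse} and Proposition~\ref{prop:dense} prove Theorem~\ref{thm:main}(i). The uniform marginal also shows that $H(x,y)=y$ for $x\geq X(y)$ and that
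\[H(X(m),y)=y-\int_m^ys(b)\,db-\iint_{m<a<b<y}h(a,b)\,da\,db\qquad(m<y).\]
Thus, $H$ is continuously differentiable on $\mathcal C^+$.

\section{Concentration}\label{sec:concentration}

In this section and the next, $\F$ is thin. We begin by checking that regeneration happens quickly.

\begin{lemma}\label{lem:tails}
There is a gate for which $r_1$ and $T$ have exponential tails. In particular, $\F$ is dense.
\end{lemma}

\begin{proof}
A prescribed standardization of $U_1\cdots U_k$ determines the relative order of $U_2,\ldots,U_k$. So $\PP_y[L\geq k]\leq|\F_k|/(k-1)!$, and there are $a,b>0$ with $\E_y[e^{aL}]\leq b$ for all $y$.

Since $|\F_k|<(k-1)!$ for large $k$, the family omits a permutation that begins with its minimum and a permutation that begins with its maximum. Passing to prefixes, we find breakers $\sigma^-$ and $\sigma^+$ of these two types. Choose any gate with entrance $(\frac14,\frac34)$. From a start with value $y\leq\frac12$, there is a probability bounded away from $0$ that the following entries lie in $(\frac12,\frac34)$ and complete the pattern $\sigma^-$. For $y>\frac12$, the same holds with $(\frac14,\frac12)$ and $\sigma^+$. In both cases, the next start is in the entrance.

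So there is an $\eta>0$ such that, from any start, the gate fires within two runs with probability at least $\eta$. For every $j$, the probability of waiting more than $r$ steps for a firing is then at most $(1-\eta)^j+b^{2j}e^{-ar}$. Take $j=\lfloor\varepsilon r\rfloor$ for a small constant $\varepsilon$.
\end{proof}

We fix this gate. We need the following standard facts about empirical processes. An \emph{$\varepsilon$-bracket} is a set of functions $\{f:f^-\leq f\leq f^+\}$ with $\|f^+-f^-\|_{L^2}\leq\varepsilon$.

\begin{proposition}[{\cite[Theorems 2.5.6, 2.14.2, and 3.5.1]{vdVW}}]\label{prop:donsker}
Let $\beta_1,\beta_2,\ldots$ be independent and identically distributed. Let $\{f_p\}$ be a class of mean-zero functions with a square-integrable envelope that, for some $a$ and all $\varepsilon\in(0,1)$, can be covered by $O(\varepsilon^{-a})$ $\varepsilon$-brackets. Then $\E[\sup_p|\sum_{j\leq n}f_p(\beta_j)|]=O(\sqrt n)$. Moreover, if $J_n/n$ converges in probability to a positive constant, then $J_n^{-1/2}\sum_{j\leq J_n}f_p(\beta_j)$ converges weakly in the supremum norm to a centered Gaussian process with covariance $\E[f_pf_{p'}]$, whose paths are uniformly continuous with respect to $\|f_p-f_{p'}\|_{L^2}$.
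\end{proposition}

\begin{lemma}\label{lem:process}
The process $\GG_n=\sqrt n(M_n-M)$ converges weakly in the supremum norm to a continuous centered Gaussian field $\GG$ on $[0,1]^2$ with covariance $\E[f_pf_{p'}]/\E[T]$. Furthermore, $\PP[\sqrt n\Delta_n\geq t]\leq Ce^{-ct^2}$ for all $n\geq1$ and $t\geq0$.
\end{lemma}

\begin{proof}
If $p\leq q\leq p'$ coordinatewise, then $N_p-M(p')T\leq f_q\leq N_{p'}-M(p)T$. The width $V$ of this bracket satisfies $0\leq V\leq2T$ and $\E[V]=2\eta\E[T]$, where $\eta=M(p')-M(p)$. So $\E[V^2]\leq(\E[V^3]\E[V])^{1/2}=O(\eta^{1/2})$. A $j\times j$ grid that is evenly spaced in $X(m)$ and in $y$ has $\eta\leq2/j$ on each cell. Hence, $O(\varepsilon^{-8})$ $\varepsilon$-brackets suffice, and $p\mapsto f_p$ is continuous in $L^2$. By Lemma~\ref{lem:tails},
\begin{equation}\label{eq:max}
\PP[\max\{r_1,T_1,\ldots,T_{n+1}\}\geq r]\leq Cne^{-cr}.
\end{equation}
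The first assertion now follows from \eqref{eq:blocks} and Proposition~\ref{prop:donsker}.

For the second, let $S_k=\sup_p|\sum_{j\leq k}f_p(\beta_j)|$, so that $\E[S_n]\leq C\sqrt n$. When we reveal the blocks one at a time, the $j$-th increment of the Doob martingale of $S_n$ has absolute value at most $T_j+\E[T]$. Because $T$ has an exponential tail, there is a $\lambda_0>0$ such that
\[\E[e^{\lambda(S_n-\E[S_n])}]\leq e^{C\lambda^2n}\qquad(0\leq\lambda\leq\lambda_0).\]
The sequence $(S_k)$ is a submartingale. Applying Doob's maximal inequality to $e^{\lambda S_k}$, with $\lambda$ a small constant times $t/\sqrt n$, gives
\[\PP\Bigl[\max_{k\leq n}S_k\geq(C+t)\sqrt n\Bigr]\leq e^{-ct^2}\qquad(0\leq t\leq\sqrt n).\]
Since $\Delta_n\leq1$, we may assume that $1\leq t\leq\sqrt n$. In this range, the right-hand side of \eqref{eq:max} with $r=t\sqrt n$ is at most $Ce^{-ct^2}$, after adjusting the constants. Now use \eqref{eq:blocks} and the bound $J_n\leq n$.
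\end{proof}

Since $D_n\leq12\Delta_n$, this proves Theorem~\ref{thm:main}(ii).

\section{Gaussian Fluctuations}\label{sec:fluctuations}

Let $H_x$ and $H_y$ be the partial derivatives of $H$ on $\mathcal C^+$, and set $(H_x,H_y)=(0,1)$ on the rest of $(0,1)^2$. Both functions take values in $[0,1]$. For $P=(X(m),y)\in(0,1)^2$, define
\begin{equation}\label{eq:Z}
Z(P)=\GG(m,y)-H_x(P)\GG(m,1)-H_y(P)\GG(1,y).
\end{equation}
This field is bounded, and it is continuous on $\mathcal C^+$. It vanishes outside $\mathcal C^+$, because $m_i\leq U_i$ implies that $\GG(m,y)=\GG(1,y)$ for $m\geq y$.

\begin{proposition}\label{prop:limit}
In distribution, $\sqrt n(H_n-H)\to Z$ uniformly on compact subsets of $(0,1)^2\setminus\mathcal C$, and $\sqrt nD_n\to\sup_{B\subseteq(0,1)^2}|Z(B)|$.
\end{proposition}

\begin{proof}
By the almost sure representation theorem \cite[Theorem~1.10.4]{vdVW}, we may assume that $\GG_n\to\GG$ uniformly. For $m,y\in(0,1)$ and $t\in[0,1]$, put
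\[P_t=(1-t)\bigl(X(m),y\bigr)+t\bigl(M_n(m,1),M_n(1,y)\bigr).\]
The Lipschitz function $t\mapsto H(P_t)-(P_t)_2$ is zero whenever $P_t\notin\mathcal C^+$ and $t<1$, so its derivative is zero at almost every such $t$. The chain rule therefore holds for almost every $t$ with our convention for $H_x$ and $H_y$. Using \eqref{eq:copula}, we obtain
\begin{align}
\sqrt n(H_n-H)(P_1)&=\GG_n(m,y)-\sqrt n\bigl(H(P_1)-H(P_0)\bigr)\notag\\
&=\int_0^1\bigl(\GG_n(m,y)-H_x(P_t)\GG_n(m,1)-H_y(P_t)\GG_n(1,y)\bigr)\,dt\notag\\
&=\int_0^1Z(P_t)\,dt+o(1).\label{eq:interpolate}
\end{align}
The error is uniform in $m$ and $y$, since $|P_t-P_0|=O(n^{-1/2})$ and $\GG$ and $X^{-1}$ are uniformly continuous.

Because $M$ and $\GG$ are continuous, the jumps of $M_n(\cdot,1)$ and $M_n(1,\cdot)$ are uniformly $o(n^{-1/2})$. So every point of the square is within $o(n^{-1/2})$ of a point $P_1$, where we can choose $m$ using only the first coordinate and $y$ using only the second. As $Z$ is continuous off $\mathcal C$, the first assertion follows from \eqref{eq:interpolate}.

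Next, apply \eqref{eq:interpolate} at the four corners of an arbitrary rectangle. For each $t<1$, the four resulting points $P_t$ are again the corners of a rectangle in $(0,1)^2$. Hence, $\sqrt nD_n\leq\sup_B|Z(B)|+o(1)$. Conversely, the first assertion gives $\liminf_n\sqrt nD_n\geq|Z(B)|$ whenever no corner of $B\subseteq(0,1)^2$ lies on $\mathcal C$. For any other $B$, a small shift to the right moves the corners on $\mathcal C$ into the region below $\mathcal C$, where $Z$ is still zero. The value $Z(B)$ is the limit of the values on these shifted rectangles, so the inequality holds for all $B$.
\end{proof}

It remains to rule out a degenerate limit.

\begin{lemma}\label{lem:positive}
If $\F\neq\{1\}$, then $\sup_B|Z(B)|>0$ almost surely.
\end{lemma}

\begin{proof}
Whether a word is a possible block, and how it splits into runs, depend only on the relative order of its entries and the endpoints of the intervals of the gate. The possible blocks of each such order type form an open set on which the law of a block has positive density. Since $\F_2\neq\emptyset$ and $\rho>0$ on $(0,1)$, one of these blocks contains a run of length at least $2$. Let $m$ be the minimum of this run, let $y>m$ be another of its entries, and set $P=(X(m),y)$. The variance of $Z(P)$ is $\E[F^2]/\E[T]$, where
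\[F=f_{(m,y)}-H_x(P)f_{(m,1)}-H_y(P)f_{(1,y)}.\]
Perturb all entries of the block slightly, and call the new values of our two entries $a$ and $b$. On this neighborhood, $F$ equals $1_{a\leq m}1_{b\leq y}$ plus a function of $1_{a\leq m}$ plus a function of $1_{b\leq y}$. All four combinations of the two indicators have positive probability, so $F$ is not almost surely zero. Thus, $Z(P)$ is a nondegenerate Gaussian. Finally, $P$ is the upper left corner of a rectangle $B\subseteq(0,1)^2$ whose other corners lie below $\mathcal C$, and $|Z(B)|=|Z(P)|$.
\end{proof}

Proposition~\ref{prop:limit} and Lemma~\ref{lem:positive} prove Theorem~\ref{thm:main}(iii); the moments converge because of part (ii). We now specialize to $\runsort$.

\begin{proof}[Proof of Theorem~\ref{thm:runsort}]
Here $H(x,y)=xe^{y-1}$ on $\mathcal C^+$. Fix $m<y$, let $x=X(m)$, and put
\[a_i=1_{m_i\leq m},\qquad\psi(z)=1_{z\leq y}-e^{y-1},\qquad\varphi(z)=-e^{y-z}1_{z>y},\qquad\eta_i=1_{U_i\leq y}-y.\]
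By \eqref{eq:Z}, $Z(x,y)$ is the limit in distribution of $n^{-1/2}\sum_{i\leq n}(a_i\psi(U_i)-xe^{y-1}\eta_i)$. This holds jointly at different points, and Lemma~\ref{lem:process} shows that the second moments converge.

Since $\varphi$ vanishes on $[0,m]$, we have $a_i\varphi(U_i)=a_{i-1}1_{U_i>U_{i-1}}\varphi(U_i)$. One checks that $\int_z^1\varphi=(\varphi-\psi)(z)$. Therefore, the variables
\[\xi_i=a_i\varphi(U_i)-a_{i-1}(\varphi-\psi)(U_{i-1})\qquad(i\geq2)\]
are martingale differences, and $\sum_{i\leq n}a_i\psi(U_i)=\sum_{2\leq i\leq n}\xi_i+O(1)$.

Use primes for the objects attached to a second point $(x',y')\in\mathcal C^+$ with $y\leq y'$. Let $\mu$ be the probability measure on $[0,1]$ with distribution function $e^{z-1}$. If $F$ is bounded and is constant on $[0,y]$, then the formula for $H$ shows that the average of $\E[a_ia_i'F(U_i)]$ over $i\leq n$ tends to $\min\{x,x'\}\int F\,d\mu$. So the average of $\E[\xi_i\xi_i']$ tends to $\min\{x,x'\}$ times
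\[\int\bigl(\varphi\varphi'-(\varphi-\psi)(\varphi'-\psi')\bigr)\,d\mu=e^{y+y'-2}(3-y-y')-e^{y-1}(1+y'-y).\]
In the same way, the averages of $\E[\xi_i\eta_i']=\E[a_i\varphi(U_i)\eta'_i]$ and $\E[\xi_i'\eta_i]$ tend to $xe^{y-1}y(1-y')$ and $x'e^{y'-1}y(1-y')$, respectively, and $\E[\eta_i\eta_i']=y(1-y')$. Martingale differences with distinct indices are orthogonal, so combining these four terms gives the stated covariance.
\end{proof}

\section{Horizontal Uniformity}\label{sec:uniform}

In this section, $\F$ is dense but need not be thin. Our strategy is to examine the runs that lie very close to the top of the square. The \emph{depth} of a value $y$ is $1-y$, and we now regard $\rho$, $s$, and $h$ as functions of depth. Thus, in $h(u,v)$, the minimum of the run has depth $u$ and the other entry has depth $v\leq u$. The density of $\RR_\F$ is $h(u,v)/\omega(u)$, where
\[\omega(u)=s(u)+\int_0^uh(u,v)\,dv.\]
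By continuity, $\RR_\F$ is horizontally uniform if and only if $h(u,v)=\omega(u)g(v)$ for some continuous function $g$ on $[0,1)$.

\begin{lemma}\label{lem:equation}
Suppose $h(u,v)=\omega(u)g(v)$, and let $G(u)=1-\int_0^ug$. Then $X(1-v)G(v)=1-v$ and $g(0)=1-s(0)$, and
\begin{equation}\label{eq:HU}
h(u,v)=s(u)\lambda(v)\exp\Bigl(\int_v^u\lambda\Bigr),\qquad\text{where }\lambda(v)=\frac{1-s(v)}{1-v}.
\end{equation}
Moreover, $\F_2\neq\{12,21\}$.
\end{lemma}

\begin{proof}
The definition of $\omega$ gives $s=\omega G$. Let $\Omega(v)=X(1-v)=\int_v^1\omega$. The uniformity of the second marginal says that $s+g\Omega=1$, so $g(0)=1-s(0)$ and $(G\Omega)'=-g\Omega-s=-1$. Hence, $G\Omega=1-v$ and $g/G=\lambda$. It follows that $G(u)=\exp(-\int_0^u\lambda)$, and \eqref{eq:HU} is the identity $h(u,v)=s(u)g(v)/G(u)$.

If $\F_2=\{12,21\}$, then every run has at least two entries, so $\omega\geq2s$ and $G\leq\frac12$ on $(0,1)$. This contradicts $G(0)=1$.
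\end{proof}

We treat the cases $\F_2=\{12\}$ and $\F_2=\{21\}$ separately.

\begin{lemma}\label{lem:12}
If $\F_2=\{12\}$ and $\RR_\F$ is horizontally uniform, then $\F$ is min-first.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. Call an entry \emph{shallow} if its depth is less than $\varepsilon$ and \emph{deep} otherwise, and call a run shallow if all of its entries are. Let $\PP_\rho$ be the finite measure on sequences $U$ whose first entry has density $\rho$ and whose other entries are independent and uniform. Let $U^{(i)}$ be obtained from $U$ by inserting an entry of depth $0$ after position $i$. By \eqref{eq:nu},
\begin{align*}
S&:=\int_0^\varepsilon\omega(u)\,du=\sum_{i\geq1}\PP_\rho[\text{the first run of $U$ is shallow and has length at least }i],\\
S'&:=\int_0^\varepsilon h(u,0)\,du=\sum_{i\geq1}\PP_\rho[\text{the first run of $U^{(i)}$ is shallow and has length at least }i+1].
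\end{align*}
(In the second line, the entry of depth $0$ cannot come first because $21\notin\F$.) Horizontal uniformity gives $S'=g(0)S$. Considering whether $U_2$ is deep, we find that
\[S=(1+O(\varepsilon))\int_0^\varepsilon\rho,\qquad S'=\bigl(1_{231\notin\F}+O(\varepsilon)\bigr)\int_0^\varepsilon\rho.\]
So $g(0)\in\{0,1\}$. We have $g(0)=1-s(0)=1-\rho(0)$, which is positive by Lemma~\ref{lem:rho} since $12\in\F$. Thus, $S=S'$ and $\rho(0)=0$. By Lemma~\ref{lem:rho} again, appending a new maximum never takes us out of $\F$.

Let $E_i$ be the event that $L\geq i$ and $U_1,\ldots,U_i$ are shallow. On $E_i$, the inserted entry belongs to the first run of $U^{(i)}$. Subtracting $S=S'$ from $\sum_i\PP_\rho[E_i]$ therefore yields
\begin{equation}\label{eq:deep}
\sum_{i\geq1}\PP_\rho[E_i,\ \text{first run of $U$ not shallow}]=\sum_{i\geq1}\PP_\rho[E_i,\ \text{first run of $U^{(i)}$ not shallow}].
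\end{equation}
Suppose $\F$ is not min-first, and let $\tau\in\F_{\ell+1}$ be a shortest member that does not begin with $1$. Then $\ell\geq2$, the last entry of $\tau$ is $1$, and the first entry is $2$. Write $t$ for the depth of $U_1$. In each event on the left of \eqref{eq:deep}, the first run has more than $\ell$ entries, and $U_2,\ldots,U_\ell$ all have depth less than $t$. So the left-hand side is at most
\[\Bigl(\ell+\frac{\varepsilon}{1-\varepsilon}\Bigr)\int_0^\varepsilon\rho(t)t^{\ell-1}\,dt\leq(\ell+1)\varepsilon\int_0^\varepsilon\rho(t)t^{\ell-2}\,dt.\]
On the right, choose $i$ so that the maximum of $\tau$ is in position $i+1$. Require that $U^{(i)}$ begin with the pattern $\tau$, with its first entry shallow and its $(\ell+1)$-st entry deep. This shows that the right-hand side is at least $\frac{1-\varepsilon}{(\ell-2)!}\int_0^\varepsilon\rho(t)t^{\ell-2}\,dt$, a contradiction for small $\varepsilon$.
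\end{proof}

\begin{lemma}\label{lem:minfirst}
If $\F$ is min-first, then $\RR_\F$ is horizontally uniform if and only if $\Phi(u-v,v)/A(u)$ depends only on $v$. In this case, the quotient equals $A'(v)/A(v)^2$, and $H(x,y)=\min\{y,x/A(1-y)\}$ for $y>0$.
\end{lemma}

\begin{proof}
Consider a run that starts at depth $u$. The entry in position $k$ belongs to it exactly when the first $k$ entries fit $\F$. So the expected length of the run is $A(u)$, and its later entries have intensity $\Phi(u-v,v)$ at depth $v$. Thus, $\omega(u)=\rho(u)A(u)$ and $h(u,v)=\rho(u)\Phi(u-v,v)$, which proves the first assertion.

If the quotient is $g(v)$, then the identity $A(u)=1+\int_0^u\Phi(u-v,v)\,dv$ gives $G=1/A$, so $g=A'/A^2$. On $\mathcal C^+$, we have $H(x,y)=x-x\int_0^{1-y}g=x/A(1-y)$, and Lemma~\ref{lem:equation} gives $X(y)=yA(1-y)$.
\end{proof}

Let $\delta_k$ be the decreasing permutation in $S_k$. Reversing a word interchanges its ascending and descending runs, so the family $\{\delta_k:k\geq1\}$ has limit $\RR$. An entry starts a descending run exactly when its predecessor is smaller, so for this family,
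\begin{equation}\label{eq:dec}
\rho(t)=1-t,\qquad s(u)=u,\qquad h(u,v)=ue^{u-v}.
\end{equation}
The last case is a rigidity statement. Its proof uses the integrality of the coefficients in \eqref{eq:HU}.

\begin{lemma}\label{lem:21}
If $\F_2=\{21\}$ and $\RR_\F$ is horizontally uniform, then $\F=\{\delta_k:k\geq1\}$.
\end{lemma}

\begin{proof}
For $\tau\in\F_k$ and $j\in[k+1]$, let $\tau^j\in S_{k+1}$ be obtained by appending an entry that becomes the $j$-th largest. Let $N_{k,j}$ be the number of $\tau\in\F_k$ with $\tau^j\notin\F$. By \eqref{eq:nu}, the runs whose entries have depths $t_1<\cdots<t_k$ have total density
\[W_k=\sum_{\tau\in\F_k}\rho(t_{k+1-\tau_1})\sum_{j:\,\tau^j\notin\F}(t_j-t_{j-1}),\qquad\text{where }t_0=0,\ t_{k+1}=1.\]
We get $s(u)$ by setting $t_k=u$, integrating over the other variables, and summing over $k$. We get $h(u,v)$ in the same way after also pinning one of $t_1,\ldots,t_{k-1}$ at $v$. Note that $\rho(0)>0$ by Lemma~\ref{lem:rho}, since $12\notin\F$.

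\medskip\noindent\emph{Step 1: $\rho$ is smooth near depth $0$.}
No run of length at least $2$ begins with its minimum. Splitting according to the depth of the first entry, we can write
\begin{align*}
s(u)&=u\rho(u)+\int_0^u\rho(t)Q_0(t,u)\,dt,\\
h(u,v)&=\rho(v)P(u,v)+\int_0^v\rho(t)Q_1(t,u,v)\,dt+\int_v^u\rho(t)Q_2(t,u,v)\,dt.
\end{align*}
The kernels $P,Q_0,Q_1,Q_2$ are power series that converge near the origin. Indeed, the runs of length $k$ contribute at most $k(k+1)!$ terms of the form $z_1^az_2^bz_3^c/(a!\,b!\,c!)$, possibly multiplied by $1-u$, where the $z_i$ are lengths of subintervals of $(0,u)$ and $k-3\leq a+b+c\leq k-1$.

If $\F$ contained every permutation that begins with its maximum, then a run starting at depth $t$ would have expected length at least $1/t$. This is incompatible with $\rho(0)>0$ and \eqref{eq:rho}. So some breaker begins with its maximum. It has length at least $3$, so it makes $P(u,0)>0$ for small $u>0$.

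Fix such a $u$, and substitute the two displayed formulas into \eqref{eq:HU}, using the first one to expand the factor $1-s(v)$. The result expresses
\[\rho(v)\left(P(u,v)+\frac{s(u)\,v}{1-v}\exp\Bigl(\int_v^u\lambda\Bigr)\right)\]
as a combination of terms in which $\rho$ appears only under integral signs. The factor in parentheses is positive on $[0,u)$. Hence, if $\rho$ is $C^r$ on $[0,u)$, then it is $C^{r+1}$ there. Since $\rho$ is continuous, it is smooth on $[0,u)$.

\medskip\noindent\emph{Step 2: the terms of degree at most $3$.}
Write $\rho_0+\rho_1t+\rho_2t^2+\cdots$ for the Taylor expansion of $\rho$, so that $0<\rho_0\leq1$. We compare the homogeneous parts of the two sides of \eqref{eq:HU}. We record a homogeneous polynomial of degree $k-1$ by its coordinate vector in the basis
\[B_i=\frac{v^{i-1}(u-v)^{k-i}}{(i-1)!\,(k-i)!}\qquad(i\in[k]).\]
Here $B_i$ is the volume of the set of increasing $k$-tuples in $(0,u)$ whose $i$-th term is pinned at $v$. Let $e_1,\ldots,e_k$ be the standard basis vectors, and let $\one=(1,\ldots,1)$, which is the vector of $u^{k-1}/(k-1)!$. We have two rules:
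\begin{itemize}
\item A constant term $1$ in $W_{k+1}$ contributes $\one$ to $h$.
\item A term $t_j-t_{j-1}$ in $W_k$, with $j\leq k$, contributes $\one-e_j$ to $h$. (View this factor as the measure of the locations of an extra point, which is the $j$-th of $k$ points and is not the pinned one.)
\end{itemize}

In degree $0$, we get $\rho_0N_{2,3}=s(0)=0$, so $321\in\F$. Therefore, $s(u)=\rho_0u+s_2u^2+\cdots$ for some $s_2$, and the right-hand side of \eqref{eq:HU} begins with
\[\rho_0u+\bigl((s_2+\rho_0)u^2-\rho_0^2uv\bigr)+\cdots.\]
In degree $1$, we get $(N_{2,2},N_{2,1})+N_{3,4}\one=\one$. So either $N_{2,1}=N_{2,2}=0$ and $N_{3,4}=1$, or $N_{2,1}=N_{2,2}=1$ and $N_{3,4}=0$.

In degree $2$, we have $u^2=(2,2,2)$ and $uv=(0,1,2)$, so consecutive coordinates of the right-hand side differ by $\rho_0^2$. Suppose that $N_{2,1}=N_{2,2}=0$ and $N_{3,4}=1$. Then $W_2=0$, and the unique $\tau\in\F_3$ with $\tau^4\notin\F$ has its first entry at depth $t_1$ or $t_2$. So the left-hand side lies in $\rho_1(0,1,1)+\rho_0\mathbb Z^3$ or in $\rho_1(1,1,2)+\rho_0\mathbb Z^3$. In both cases, two consecutive coordinates differ by an element of $\rho_0\mathbb Z$, which forces $\rho_0=1$. But $213=(21)^1\in\F$, so this contradicts Lemma~\ref{lem:rho}.

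We conclude that $\F_3=\{321\}$ and $4321\in\F$. Now $W_2=\rho(t_1)t_2$ and $s_2=\rho_1+\rho_0$, and the equation in degree $2$ reads
\[\rho_1(0,1,2)+\rho_0\sum_{j=1}^3N_{3,j}(\one-e_j)+\rho_0N_{4,5}\one=2(\rho_1+2\rho_0)\one-\rho_0^2(0,1,2).\]
Thus, the numbers $N_{3,1},N_{3,2},N_{3,3}\in\{0,1\}$ form an arithmetic progression, so they have a common value $b$. It follows that
\begin{equation}\label{eq:degree2}
\rho_1=-\rho_0^2,\qquad 2b+N_{4,5}=4-2\rho_0.
\end{equation}
In particular, $\rho_0\in\{\frac12,1\}$.

Suppose that $\rho_0=\frac12$. Then $\rho_1=-\frac14$ and $s_2=\frac14$, so $\lambda(v)=1+\frac v2+\frac{v^2}4+\cdots$ and
\[\lambda(v)\exp\Bigl(\int_v^u\lambda\Bigr)=1+\Bigl(u-\frac v2\Bigr)+\Bigl(\frac{3u^2}4-\frac{uv}2\Bigr)+\cdots.\]
The part of degree $3$ on the right of \eqref{eq:HU} is therefore a multiple of $u^3$ minus $\frac38u^2v$. Apply the linear functional $\phi(x_1,x_2,x_3,x_4)=2x_2-3x_3+x_4$. It kills $\one$ and $uv^2=(0,0,2,6)$, and it sends $u^2v=(0,2,4,6)$ to $-2$. So the right-hand side gives $\frac34$.

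On the left, $W_2$ contributes $\rho_2uv^2$, and $W_3=b\rho(t_1)t_3$ contributes $b\rho_1(u^2v-\frac12uv^2)$. Every member of $\F_4$ has its first entry at depth $t_1$ or $t_2$. Hence, $W_4$ and $W_5$ contribute an element of $\rho_0\mathbb Z^4$ plus $\rho_1$ times an integer combination of $\one-e_1$ and $2\cdot\one-e_1-e_2$. The functional $\phi$ sends these two vectors to $0$ and $-2$. So the left-hand side gives an element of $\rho_0\mathbb Z+2\rho_1\mathbb Z=\frac12\mathbb Z$, a contradiction.

Thus, $\rho_0=1$. By Lemma~\ref{lem:rho}, we have $\tau^1\notin\F$ for every $\tau\in\F$. In particular, $b=1$, and \eqref{eq:degree2} gives $\rho_1=-1$ and $N_{4,5}=0$.

\medskip\noindent\emph{Step 3: induction.}
We have proved the case $k=4$ of the following statement: $\F_j=\{\delta_j\}$ for $j\leq k$, we have $\delta_{k+1}\in\F$, and $\rho(t)=1-t+O(t^{k-2})$. Assume it for some $k\geq4$, and write $\rho(t)=1-t+rt^{k-2}+O(t^{k-1})$. Let $z_j=1-N_{k,j}\in\{0,1\}$ for $j\in[k]$; note that $z_1=0$.

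We compare with the decreasing family, for which $W_j=(1-t_1)t_j$ for all $j$ and \eqref{eq:dec} holds. For $\F$, we have $W_j=\rho(t_1)t_j$ when $j<k$. The linear part of $W_k$ is $t_k-\sum_jz_j(t_j-t_{j-1})$, and the constant term of $W_{k+1}$ is $N_{k+1,k+2}$. Consequently, $s(u)=u+ru^{k-1}+O(u^k)$ and $\lambda(v)=1+O(v^{k-1})$. Subtracting $ue^{u-v}$ from both sides of \eqref{eq:HU} and taking the parts of degree $k-1$, we find that
\[r\,uv^{k-2}-\sum_{j=1}^kz_j(\one-e_j)+N_{k+1,k+2}\one=r\,(k-1)!\,\one,\]
where $uv^{k-2}=(k-2)!\,e_{k-1}+(k-1)!\,e_k$. Comparing each coordinate with the first gives
\[z_1=\cdots=z_{k-2}=0,\qquad z_{k-1}=-r(k-2)!,\qquad z_k=-r(k-1)!.\]
So $z_k=(k-1)z_{k-1}$, which forces $z_{k-1}=z_k=r=0$. Then $N_{k+1,k+2}=0$ as well. This is the statement for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:sparse}, $\F$ is dense. Suppose $\RR_\F$ is horizontally uniform. If $\F_2=\emptyset$, then $\F=\{1\}$ is min-first. Otherwise, Lemmas~\ref{lem:equation}, \ref{lem:12}, and~\ref{lem:21} show that $\F$ is either min-first or the family of decreasing permutations. The latter family has limit $\RR$, and Lemma~\ref{lem:minfirst} settles the min-first case in both directions.
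\end{proof}

\section{Examples and Further Questions}\label{sec:examples}

We first show that case (b) of Theorem~\ref{thm:uniform} occurs often. The proof is an instance of the cluster method of Goulden and Jackson \cite{GJ}.

\begin{proposition}\label{prop:examples}
Let $\mathcal P$ be a nonempty set of permutations of length at least $2$, each of which ends with $1$. Let $\F$ consist of the permutations that begin with $1$ and contain no consecutive occurrence of a pattern in $\mathcal P$. Then $\F$ is thin, and $\RR_\F$ is horizontally uniform.
\end{proposition}

\begin{proof}
If $\mathcal P$ contains a pattern of length $\ell$, then $|\F_k|\leq k!(1-1/\ell!)^{\lfloor k/\ell\rfloor}$, so $\F$ is thin. An initial $1$ belongs to no occurrence of a pattern in $\mathcal P$. Thus, $A(u)$ is the total volume of the $\mathcal P$-avoiding words with depths in $(0,u)$, and $\Phi(u-v,v)$ is the corresponding volume with the last entry pinned at depth $v$.

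Expand the indicator of avoidance by inclusion--exclusion over sets of marked occurrences, and merge overlapping marked occurrences into clusters. An uncovered position counts as a cluster by itself. Each position of a cluster other than the last lies in a marked occurrence that extends further to the right and ends with a smaller entry. So the last entry of a cluster is its minimum. The signed volume of the final cluster therefore depends only on $v$, while the sum over everything that precedes it is $A(u)$. This identity of power series shows that $\Phi(u-v,v)/A(u)$ depends only on $v$, and Lemma~\ref{lem:minfirst} applies.
\end{proof}

The sets $\mathcal P=\{\delta_k\}$ for $k\geq2$ give distinct permutons, and $k=2$ gives $\RR$. For $k=3$, the classical count of permutations without double descents (see \cite{EN}) shows that the enveloping curve is $x=yA(1-y)$, where
\[A(z)=\frac{\sqrt3}2\cdot\frac{e^{z/2}}{\cos\bigl(\frac{\sqrt3}2z+\frac\pi6\bigr)}.\]

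Next, we show that the rate $n^{-1/2}$ does not extend to all families.

\begin{example}\label{ex:slow}
Let $\F$ consist of the permutations $\tau$ such that $\tau_{2^j-1}<\tau_{2^j}$ whenever $j\geq1$ and $2^j$ is less than the length of $\tau$. Whether a run ends does not depend on the next entry, so the runs are independent and identically distributed, with $\PP[L=2^j]=2^{-j}$. We have $\E_y[L]=\infty$ for all $y<1$, so \eqref{eq:rho} has no solution and $\RR_\F$ is Lebesgue measure. By the weak law for the St.~Petersburg game \cite[Section~X.4]{Feller}, the number of runs is $(1+o(1))n/\log_2n$ with high probability. Each run has probability $1/18$ of consisting of two entries greater than $2/3$. The runs with minimum greater than $2/3$ come last after sorting. So for some $c>0$, with high probability, $\gamma_{\Fsort(\pi)}$ gives no mass to $[1-c/\log n,1]\times[0,\frac12]$, and $D_n\geq c/(2\log n)$.
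\end{example}

Thinness enters the proof of Theorem~\ref{thm:main} only through the tails of $r_1$ and $T$, and it would be interesting to characterize the families for which $\sqrt nD_n$ is tight. One could also ask for a large deviation principle that identifies the optimal constants in the exponential bound $\PP[D_n\geq\varepsilon]\leq Ce^{-c\varepsilon^2n}$. Finally, we have not addressed the question in \cite{ADK} about nonuniform inputs such as Mallows permutations.

\begin{thebibliography}{99}

\bibitem{AN} P. Alexandersson and O. Nabawanda, Peaks are preserved under run-sorting. \emph{Enumer. Comb. Appl.} {\bf 2} (2022), Article S2R2.

\bibitem{ADK} N. Alon, C. Defant, and N. Kravitz, The runsort permuton. \emph{Adv. Appl. Math.} {\bf 139} (2022), 102361.

\bibitem{Athreya} K. B. Athreya and P. Ney, A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} {\bf 245} (1978), 493--501.

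\bibitem{BFW} J. Borga, V. F\'eray, and P. Winkler, Permutons. arXiv:2611.12104.

\bibitem{BSV} A. B\"ucher, J. Segers, and S. Volgushev, When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. \emph{Ann. Statist.} {\bf 42} (2014), 1598--1634.

\bibitem{EN} S. Elizalde and M. Noy, Consecutive patterns in permutations. \emph{Adv. Appl. Math.} {\bf 30} (2003), 110--125.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. Wiley, 1968.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences. \emph{J. London Math. Soc.} {\bf 20} (1979), 567--576.

\bibitem{Hoppen} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath, and R. M. Sampaio, Limits of permutation sequences. \emph{J. Combin. Theory Ser. B} {\bf 103} (2013), 93--113.

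\bibitem{Mitton} N. Mitton, K. Paroux, B. Sericola, and S. Tixeuil, Ascending runs in dependent uniformly distributed random variables: Application to wireless networks. arXiv:0802.1387.

\bibitem{Nummelin} E. Nummelin, A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 43} (1978), 309--318.

\bibitem{Segers} J. Segers, Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} {\bf 18} (2012), 764--782.

\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
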